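# A short proof that Toën's formula defines an associative algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and Xu proved that Toën's derived Hall numbers define an associative algebra for every left locally homologically finite triangulated category. We give a short proof from the axioms. Two applications of the octahedral axiom show, term by term, that summing cones is an associative operation. The symmetry of Toën's formula, which is the main technical input of the earlier proof, is then read off from the coefficient of the zero object in the associative law.

## 1. The theorem

Let $\mathcal C$ be an essentially small triangulated category satisfying

> **(F)** For all objects $X,Y$, the group $\operatorname{Hom}(X,Y)$ is finite, and $\operatorname{Hom}(X[n],Y)=0$ for $n\gg0$.

"Triangle" means distinguished triangle, and morphisms are composed from right to left. We write $C(f)$ for a cone of $f$, and $\operatorname{Hom}(X,L)_Y$ for the set of $f\colon X\to L$ with $C(f)\cong Y$. Put

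$$
\{X,Y\}=\prod_{n>0}|\operatorname{Hom}(X[n],Y)|^{(-1)^n},\qquad a_X=|\operatorname{Aut}X|\,\{X,X\}.
$$

The numbers $\{X,Y\}$, $a_X$ and $|\operatorname{Hom}(X,L)_Y|$ do not change when all their arguments are shifted. Toën's derived Hall numbers are

$$
F_{XY}^L=\frac{\{X,L\}\,|\operatorname{Hom}(X,L)_Y|}{a_X}. \tag{1}
$$

Xiao and Xu also write these numbers as a sum over orbits, when $\mathcal C$ is Krull–Schmidt. Let $V(X,Y;L)$ be the set of triangles $X\xrightarrow{f}L\xrightarrow{g}Y\xrightarrow{h}X[1]$ modulo $\operatorname{Aut}X\times\operatorname{Aut}Y$. Given a representative of a class $\alpha$, decompose $X=X_1\oplus X_2$ and $Y=Y_1\oplus Y_2$ so that $h=h_1\oplus h_2$, with $h_1\colon Y_1\to X_1[1]$ invertible and $h_2$ in the radical of $\mathcal C$. Gaussian elimination gives such a decomposition: while some component between indecomposable summands is invertible, clear its row and column and split it off. Put $X_1(\alpha)=X_1$.

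**Theorem.** *Let $\mathcal C$ satisfy* (F).

**(a)** *The $\mathbb Q$-vector space with basis $u_X$, indexed by the isomorphism classes of $\mathcal C$, is an associative algebra with unit $u_0$ under the product*
$$u_X*u_Y=\sum_{[L]}F_{XY}^L\,u_L .$$

**(b)** *For all $X,Y,L$,*
$$
F_{XY}^L=\frac{\{L,Y\}\,|\operatorname{Hom}(L,Y)_{X[1]}|}{a_Y}
=\frac{a_L}{a_Xa_Y}\,\{Y[-1],X\}\,|\operatorname{Hom}(Y[-1],X)_L| .
$$

**(c)** *If $\mathcal C$ is Krull–Schmidt, then*
$$
F_{XY}^L=\{X,Y\}\sum_{\alpha\in V(X,Y;L)}\frac{|\operatorname{End}X_1(\alpha)|}{|\operatorname{Aut}X_1(\alpha)|}.
$$

The categories in [XX1] are linear over a finite field, are Krull–Schmidt, and satisfy (F). So the theorem contains the main result [XX1, Theorem 3.6], with all three descriptions of the structure constants given there. The last expression in (b) is the derived Riedtmann–Peng formula [XX2, Corollary 3.2].

## 2. Earlier proofs, and what is new

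**With an enhancement.** Toën [T] proved (a) for dg categories by homotopy-theoretic methods, and asked whether it holds for triangulated categories in general. Bergner [B] extended his construction to stable homotopy theories. Kontsevich and Soibelman [KS, §6] used a rescaled product, formula (3) below, which sums the cones of all morphisms. For $A_\infty$-categories this product has a short associativity proof by three-step twisted complexes; see Haiden [H, Proposition 2.7]. These arguments use structure that the theorem does not assume.

**Without an enhancement.** Xiao and Xu [XX1] answered Toën's question. Their proof has three stages.

1. Using normal forms of morphisms, stabiliser counts and bijections between orbit spaces, they prove (c) and its dual. This gives the symmetry in (b).
2. They refine that symmetry to certain subsets of the triangles $L'\to M\oplus X\to L$, using a homotopy pushout form of the octahedral axiom.
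3. They express both sides of the associative law as double sums over these subsets.

Xu and Chen [XC] and Wang, Wei and Zhang [WWZ] follow the same plan for odd periodic and for extriangulated categories. It is the simplest complete proof in this generality that I know of.

Xiao and Xu later proposed a direct approach to the product (3) by counting cosets in long exact sequences [XX2, §4]. We use the same cosets. In the arXiv version, their count fixes the isomorphism class of the resulting cone and still treats the fibres as full cosets. However, the cone can vary along a coset: if the middle factor is $0$, the coset is a whole extension group. So that step needs a further argument. Their passage from (3) to Toën's numbers also rests on stage 1.

**What is new.** The statements are due to the authors above. The contribution here is the proof, which rests on two observations that I have not found in the literature.

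- The cones along the two cosets can be matched *one by one* (Lemma 2). Hence (3) is associative, by an argument in which no automorphism group appears.
- Part (b) is a *consequence* of that associativity. It is the coefficient of $[0]$.

Thus (a) and (b) are proved with no group actions, orbit spaces, radicals, Krull–Schmidt decompositions, base field or enhancement. The refined symmetry of stage 2 is never needed. Orbits appear only in §5, after the algebra has been constructed, because the statement of (c) mentions them.

## 3. Two lemmas

We use rotation of triangles, the long exact Hom sequences, the fact that split triangles are distinguished, and the following two standard facts. A triangle is written here as a triple of morphisms.

*Uniqueness of cones.* If $(f,j,q)$ and $(f,j',q')$ are triangles, there is an isomorphism $\theta$ with $\theta j=j'$ and $q'\theta=q$.

*Octahedral axiom.* Given triangles $(a,a',a'')$, $(b,b',b'')$ and $(ba,c',c'')$, there is a triangle
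$$
C(a)\xrightarrow{\ \mu\ }C(ba)\xrightarrow{\ \nu\ }C(b)\xrightarrow{\ a'[1]\,b''\ }C(a)[1]
$$
with $\mu a'=c'b$ and $b''\nu=a[1]\,c''$.

The first lemma is the usual Euler characteristic count, as in [XX1, Lemma 2.4].

**Lemma 1.** *Let $X\xrightarrow{i}P\xrightarrow{p}Y\to X[1]$ be a triangle and $T$ an object. Put $K=\{t\colon T\to X\mid it=0\}$ and $K'=\{t\colon Y\to T\mid tp=0\}$. Then*
$$
|K|=\frac{\{T,P\}}{\{T,X\}\{T,Y\}},\qquad |K'|=\frac{\{P,T\}}{\{X,T\}\{Y,T\}} .
$$

*Proof.* By (F), the exact sequences
$$
\cdots\to\operatorname{Hom}(T[1],X)\to\operatorname{Hom}(T[1],P)\to\operatorname{Hom}(T[1],Y)\to K\to0,
$$
$$
\cdots\to\operatorname{Hom}(Y[1],T)\to\operatorname{Hom}(P[1],T)\to\operatorname{Hom}(X[1],T)\to K'\to0
$$
consist of finite groups, almost all zero. Take alternating products of their orders. ∎

**Lemma 2.** *Let*
$$
X\xrightarrow{i}P\xrightarrow{p}Y\xrightarrow{g}X[1],\qquad
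A\xrightarrow{f}Y\xrightarrow{j}Q\xrightarrow{q}A[1] \tag{2}
$$
*be triangles with $gf=0$. There are $r\colon A\to P$ and $s\colon Q\to X[1]$ with $pr=f$ and $sj=g$ such that*
$$
C(r+it)\;\cong\;C(s-t[1]q)[-1]\qquad\text{for every } t\colon A\to X .
$$

*Proof.* Since $gf=0$, we can choose $r$ with $pr=f$. Complete $b=(r\ \ i)$ to a triangle
$$
A\oplus X\xrightarrow{\ b\ }P\longrightarrow Q'\xrightarrow{\ \binom{q'}{s}\ }A[1]\oplus X[1].
$$
We apply the octahedral axiom to $ba$ for two split monomorphisms $a$.

First take $a=\binom01\colon X\to A\oplus X$, with $a'=(1\ \ 0)$ and $a''=0$. Then $ba=i$, for which we use the triangle $(i,p,g)$. We obtain a triangle
$$
A\xrightarrow{\mu}Y\xrightarrow{\nu}Q'\xrightarrow{q'}A[1]
\qquad\text{with}\quad (\mu\ \ 0)=pb=(f\ \ 0),\quad \binom{q'}{s}\nu=\binom0g .
$$
So $\mu=f$. By uniqueness of cones we may identify $(Q',\nu,q')$ with $(Q,j,q)$, and then $sj=g$.

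Now take $a=\binom1t\colon A\to A\oplus X$, with $a'=(-t\ \ 1)$ and $a''=0$. Then $ba=r+it$, and we obtain a triangle
$$
X\longrightarrow C(r+it)\longrightarrow Q\xrightarrow{\ s-t[1]q\ }X[1].
$$
Rotating it gives the required isomorphism. ∎

## 4. Proof of (a) and (b)

Let $\mathcal H$ be the $\mathbb Q$-vector space whose basis is the set of isomorphism classes $[X]$. Following [KS], define
$$
[X]\cdot[Y]\;=\;\{Y[-1],X\}\sum_{f\colon Y[-1]\to X}[C(f)]
\;=\;\{Y,X[1]\}\sum_{g\colon Y\to X[1]}[C(g)[-1]] . \tag{3}
$$
The two expressions agree by the substitution $g=f[1]$. The sums are finite, and $[0]$ is a two-sided unit.

### Step 1. The product (3) is associative

Fix $X,Y,Z$ and put $A=Z[-1]$. For each $g\colon Y\to X[1]$ and each $f\colon A\to Y$, choose triangles as in (2), with $P=P_g$ and $Q=Q_f$. By (3),
$$
([X]\cdot[Y])\cdot[Z]=\sum_g\{Y,X[1]\}\,\{A,P_g\}\sum_{\rho\colon A\to P_g}[C(\rho)],
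$$
$$
[X]\cdot([Y]\cdot[Z])=\sum_f\{A,Y\}\,\{Q_f,X[1]\}\sum_{\sigma\colon Q_f\to X[1]}[C(\sigma)[-1]].
$$

Group the terms of both sums by the pair $(f,g)$, where $f=p\rho$ in the first sum and $g=\sigma j$ in the second. By exactness, a pair occurs in either sum if and only if $gf=0$. Fix such a pair, take $r,s$ from Lemma 2, and let $t$ run over $\operatorname{Hom}(A,X)$.

By exactness, $r+it$ runs over the solutions $\rho$ of $p\rho=f$. By Lemma 1, it takes each value
$$
\frac{\{A,P\}}{\{A,X\}\{A,Y\}}
$$
times. Likewise $s-t[1]q$ runs over the solutions $\sigma$ of $\sigma j=g$. By Lemma 1 for the triangle $Y\to Q\to A[1]\to Y[1]$ and $T=X[1]$, it takes each value
$$
\frac{\{Q,X[1]\}}{\{Y,X[1]\}\{A,X\}}
$$
times. Hence, with $w=\{A,X\}\{A,Y\}\{Y,X[1]\}$, the pair $(f,g)$ contributes
$$
w\sum_t[C(r+it)]\qquad\text{and}\qquad w\sum_t[C(s-t[1]q)[-1]]
$$
to the two sums. These agree term by term, by Lemma 2.

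### Step 2. The coefficient of $[0]$

The coefficient of $[L]$ in $[X]\cdot[Y]$ is
$$
G_{XY}^L=\{Y[-1],X\}\,|\operatorname{Hom}(Y[-1],X)_L| .
$$
A morphism has zero cone exactly when it is invertible. So $G_{UV}^0=a_U=a_V$ if $V\cong U[1]$, and $G_{UV}^0=0$ otherwise.

Compare the coefficients of $[0]$ in the two bracketings of $[L[-1]]\cdot[X]\cdot[Y]$, and then in those of $[X]\cdot[Y]\cdot[L[1]]$. Step 1 gives
$$
a_L\,G_{XY}^L=a_Y\,G_{L[-1],X}^{Y[-1]}=a_Y\,\{X,L\}\,|\operatorname{Hom}(X,L)_Y|,
$$
$$
a_L\,G_{XY}^L=a_X\,G_{Y,L[1]}^{X[1]}=a_X\,\{L,Y\}\,|\operatorname{Hom}(L,Y)_{X[1]}| .
$$
Dividing by $a_Xa_Y$ proves (b).

In particular $F_{XY}^L=a_LG_{XY}^L/(a_Xa_Y)$. These are the structure constants of the associative algebra $\mathcal H$ in the basis $u_X=[X]/a_X$, and $u_0=[0]$ is its unit. This proves (a). ∎

## 5. Proof of (c)

It remains to rewrite (1) in the orbit notation. The computation is a condensed form of the stabiliser count in [XX1, Proposition 2.5]. We use the standard fact that the radical of a Krull–Schmidt category is an ideal whose intersection with $\operatorname{End}X$ is the Jacobson radical. In particular, adding a radical endomorphism does not affect invertibility.

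By uniqueness of cones, $(f,g,h)\mapsto f$ identifies $V(X,Y;L)$ with the set of $\operatorname{Aut}X$-orbits in $\operatorname{Hom}(X,L)_Y$. Fix a triangle $(f,g,h)$ with $h=h_1\oplus h_2$ as in §1. The stabiliser of $f$ consists of the invertible elements of $1+I$, where
$$
I=\{d\in\operatorname{End}X\mid fd=0\}=h[-1]\circ\operatorname{Hom}(X,Y[-1]).
$$
By Lemma 1, $|I|=\{X,L\}/(\{X,X\}\{X,Y\})$.

Write $d\in I$ as a block matrix on $X_1\oplus X_2$. Its second row is radical because $h_2$ is. Therefore $1+d$ is invertible if and only if $1+d_{11}$ is. Since $h_1$ is invertible, the additive map $I\to\operatorname{End}X_1$, $d\mapsto d_{11}$, is surjective. So the stabiliser has order $|I|\,|\operatorname{Aut}X_1|/|\operatorname{End}X_1|$, and the orbit of $f$ contributes
$$
\frac{\{X,L\}}{a_X}\cdot\frac{|\operatorname{Aut}X|\,|\operatorname{End}X_1|}{|I|\,|\operatorname{Aut}X_1|}
=\{X,Y\}\,\frac{|\operatorname{End}X_1|}{|\operatorname{Aut}X_1|}
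$$
to (1). Summing over the orbits proves (c). ∎

## 6. A remark on odd periodic categories

The same proof gives the theorem of Xu and Chen [XC, Theorem 2.5]. In place of (F), assume that all Hom groups are finite and that $X[N]\cong X$ for all $X$, where $N$ is a fixed odd positive integer. Work over $\mathbb R$ and put
$$
\{X,Y\}=\prod_{n=1}^N|\operatorname{Hom}(X[n],Y)|^{(-1)^n/2}.
$$
As in [XC], truncate each exact sequence in Lemma 1 after $3N$ Hom terms. By periodicity, the kernel at the left end is isomorphic to $K$, respectively $K'$. Since $3N$ is odd, the alternating products compute $|K|^2$ and $|K'|^2$, so Lemma 1 still holds. The rest of the proof uses only that $\{-,-\}$ is positive, is shift invariant, and equals $1$ when an argument is zero. It therefore applies unchanged.

## References

Numbered statements are cited from the arXiv versions.

[B] J. E. Bergner, *Derived Hall algebras for stable homotopy theories*, arXiv:0910.1861.

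[H] F. Haiden, *Legendrian skein algebras and Hall algebras*, arXiv:1908.10358.

[KS] M. Kontsevich and Y. Soibelman, *Stability structures, motivic Donaldson–Thomas invariants and cluster transformations*, arXiv:0811.2435.

[T] B. Toën, *Derived Hall algebras*, Duke Math. J. 135 (2006), 587–615; arXiv:math/0501343.

[WWZ] L. Wang, J. Wei and H. Zhang, *Hall algebras of extriangulated categories*, arXiv:2107.05883.

[XC] F. Xu and X. Chen, *Hall algebras for odd periodic triangulated categories*, arXiv:1001.4353.

[XX1] J. Xiao and F. Xu, *Hall algebras associated to triangulated categories*, Duke Math. J. 143 (2008), 357–373; arXiv:math/0608144.

[XX2] J. Xiao and F. Xu, *Remarks on Hall algebras of triangulated categories*, Kyoto J. Math. 55 (2015), 477–499; arXiv:1208.2312.
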